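\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\up}{\underline{p}}
\newcommand{\uU}{\underline{U}}
\newcommand{\dv}{\operatorname{div}}

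\begin{document}

\title[Three-Dimensional Transonic Characteristic Discontinuities]
{Existence and Generic Nonexistence of Transonic Characteristic Discontinuities in Three-Dimensional Steady Compressible Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transonic characteristic discontinuity separates a steady supersonic Euler flow from a gas at rest. It is known to be stable in two dimensions, and weakly stable at the linear level in three. We show that the nonlinear three-dimensional problem is decided by a Rayleigh--Taylor sign. Where the pressure increases from the discontinuity into the moving gas, every smooth compatible incoming flow has a unique local solution. Where it decreases, a generic smooth incoming flow has no local solution of class $C^4$. It follows that a generic small smooth perturbation of a plane discontinuity has no classical solution over any distance. The same proof shows that the Taylor sign condition is necessary for the time-dependent free boundary problem of a compressible liquid. The problem is reduced to a one-phase hyperbolic free boundary problem, and the instability is obtained from a self-adjoint evolution equation on the free boundary.
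\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

This paper deals with surfaces that separate a steady supersonic stream from a gas at rest in three space dimensions. The boundary of a jet and the shear layer behind a step are examples. For classical solutions, the steady full Euler system reads
\begin{equation}\label{euler}
\kappa Dp+\nabla\cdot\bu=0,\qquad \rho D\bu+\nabla p=0,\qquad DS=0,
\end{equation}
where $D=\bu\cdot\nabla$ and $\kappa=1/(\rho c^2)$. Here $p$, $\bu=(u,v,w)$, and $S$ are the pressure, the velocity, and the entropy. The density $\rho=\rho(p,S)>0$ is a smooth function with $\p\rho/\p p=c^{-2}>0$, so all polytropic gases are included. We write $U=(p,\bu,S)$. System \eqref{euler} is symmetric hyperbolic in the $x$-direction when $u>c$.

The basic configuration is a uniform stream
$$
\uU=(\up,\underline u,0,0,\underline S),\qquad \underline u>\underline c,
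$$
in $\{y>0\}$, sliding over still gas of pressure $\up$ in $\{y<0\}$. The question is whether this configuration survives small perturbations of the incoming flow at $x=0$.

In two dimensions it does. Chen, Kukreja, and Yuan \cite{CKY1} observed that the still gas can be left unchanged, so that the mixed-type problem becomes a one-phase hyperbolic free boundary problem with constant pressure on the boundary. They solved it globally for small $BV$ data, and proved $L^1$-stability in \cite{CKY2}. Jets containing a strong shock or a strong rarefaction wave were treated in \cite{KYZ,DY}, and a moving subsonic stream in a finite nozzle in \cite{HKWX}. In three dimensions, Wang and Yuan \cite{WY} showed that the Kreiss--Lopatinskii condition always holds in the weak sense, and derived linear estimates with a loss of derivatives. See also \cite{QX} for a jet past a three-dimensional wedge. For contact discontinuities between two supersonic streams, weak linear stability leads to nonlinear stability (Wang--Yu \cite{WYu}). As far as we know, the nonlinear transonic problem with general three-dimensional data has remained open. We show that its answer is different.

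We use the reduction of \cite{CKY1}. Let the moving gas occupy $\{y>g(x,z)\}$. With still gas of pressure $\up$ on the other side, the Rankine--Hugoniot conditions on the discontinuity are
\begin{equation}\label{bc}
p=\up,\qquad v=ug_x+wg_z .
\end{equation}
From now on we replace $y-g(x,z)$ by $y$. The gas then occupies $\{y>0\}$, and \eqref{bc} is imposed on $\{y=0\}$. The derivative $\p_y$ is unchanged. The data are
\begin{equation}\label{data}
U|_{x=0}=U_0(y,z),\qquad g|_{x=0}=g_0(z),
\end{equation}
where $U_0$ and $g_0$ are $C^\infty$ and $u_0>c_0$. System \eqref{euler} and the second condition in \eqref{bc} determine all $x$-derivatives of $(U,g)$ at $x=0$. The data are called \emph{compatible} if, on $\{y=0\}$, $p_0=\up$ and all the $x$-derivatives of $p$ so computed vanish. This is necessary for a $C^\infty$ solution, and it involves only the Taylor series of $U_0$ along $\{y=0\}$.

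\begin{definition}
A \emph{classical solution near $z_0$} is a pair $(U,g)$ of class $W^{4,\infty}$ that satisfies \eqref{euler}--\eqref{data} in the box
$$
\mathfrak B_r(z_0)=\{0\le x\le r,\ 0\le y\le r,\ |z-z_0|\le r\}
$$
for some $r>0$.
\end{definition}

Our first theorem is a local criterion. It applies to a cross-section of any smooth shape.

\begin{theorem}\label{thm1}
Let $(U_0,g_0)$ be compatible near $(y,z)=(0,z_0)$.
\begin{itemize}
\item[(i)] If $\p_yp_0(0,z_0)>0$, there is a $C^\infty$ solution near $z_0$. Any two classical solutions near $z_0$ coincide in a smaller box.
\item[(ii)] Suppose that $\p_yp_0(0,z_0)<0$. Let $K$ be a closed half-disc centered at $(0,z_0)$. Let $\cY$ be the set of $C^\infty$ vector fields $\bb(y,z)$ that are supported in $K$, vanish to infinite order on $\{y=0\}$, and satisfy $u_0+b_1>c_0$, with the $C^\infty$ topology. For all $\bb$ in a residual, hence dense, subset of $\cY$, the compatible data $(p_0,\bu_0+\bb,S_0)$, $g_0$ have no classical solution near $z_0$.
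\end{itemize}
\end{theorem}

For the plane discontinuity, take $g_0=0$ and fix a small $\varepsilon_0>0$. Let $\cX$ be the set of compatible $U_0$ such that $\sup|U_0-\uU|<\varepsilon_0$ and such that $U_0-\uU$ tends to zero at infinity with all its derivatives. With the topology of uniform convergence of each derivative, $\cX$ is an open subset of a complete metric space, hence a Baire space.

\begin{theorem}\label{thm2}
For every $U_0$ in a residual subset of $\cX$, the derivative $\p_yp_0$ is negative at some point of $\{y=0\}$, and there is no classical solution near any such point. In particular, there is no $C^4$ solution in any slab $\{0\le x\le x_0\}$. Data without a solution can be chosen equal to $\uU$ outside a compact set and arbitrarily close to $\uU$ in $\cX$.
\end{theorem}

Thus no nonlinear stability theorem for classical solutions holds near $\uU$, however many derivatives it is allowed to lose.

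The proofs also apply to a time-dependent problem. Let $d=2$ or $3$, $z\in\R^{d-1}$, $\bu=(v,w)$, and $D=\p_t+\bu\cdot\nabla$. Consider \eqref{euler} in $\{y>g(t,z)\}$ with
\begin{equation}\label{bct}
p=\up,\qquad v=g_t+w\cdot g_z\qquad\text{on the boundary}.
\end{equation}
This describes a compressible liquid with a free surface. Local existence under the Taylor sign condition $\p_yp>0$ is due to Lindblad \cite{Li} and Trakhinin \cite{Tr}; see also \cite{CHS}. Part (ii) of the next theorem is a converse.

\begin{theorem}\label{thm3}
Theorem \ref{thm1} holds for problem \eqref{euler}, \eqref{bct}, with $t$ in place of $x$ and without the supersonic restrictions.
\end{theorem}

\begin{remark}
On the boundary of a steady flow, \eqref{euler} and \eqref{bc} give
$$
(1+g_x^2+g_z^2)\,\p_yp=-\rho\,(u^2g_{xx}+2uwg_{xz}+w^2g_{zz}).
$$
So case (ii) occurs exactly where the boundary streamlines bend toward the moving gas. This happens on underexpanded round jets, where stationary streamwise vortices are observed \cite{ASE}. Formally, a boundary wave $e^{i(\xi x+\lambda z)}$ on a nearly parallel stream obeys $\rho u^2\xi^2\approx|\lambda|\,\p_yp$ for large $|\lambda|$. The coefficient $\p_yp$ enters the linearized boundary conditions at order zero, so the Kreiss--Lopatinskii determinant does not see it. The effect needs the variable $z$, and it vanishes at $\uU$ itself.
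\end{remark}

\begin{remark}
We make no claim about points where $\p_yp_0=0$, or about solutions that are less regular than $W^{4,\infty}$.
\end{remark}

Ill-posedness caused by the wrong Taylor sign was found by Ebin \cite{Eb} for incompressible flow. Kamotski and Lebeau \cite{KL} proved a regularity theorem for unstable interfaces between two-dimensional incompressible irrotational fluids. Guo and Tice \cite{GT} disproved Lipschitz dependence on the data near an equilibrium of two compressible fluids under gravity. For general first-order systems, see \cite{Me,LNT}.

The difficulty in part (ii) is that a hypothetical solution has only finite regularity, and nothing bounds from above the growth rate of its short waves. We therefore avoid expansions and estimate the difference of two exact solutions. Two moments of this difference, taken against harmonic functions on cross-sections, solve an evolution equation on the free boundary. Its generator is self-adjoint, and the sound waves enter only through a bounded error. The frequency function of Agmon and Nirenberg \cite{AN} then gives a lower bound $e^{c\sqrt\lambda}$ for the growth at wave number $\lambda$. A category argument, of the kind used by Lewy \cite{Lew}, turns this into nonexistence. Part (i) follows the energy method of \cite{Tr}.

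Section 2 derives the equations and the energy estimate for the difference of two solutions. Section 3 proves the growth estimate, and Section 4 the nonexistence statements. Section 5 contains the existence proof.

\section{Symmetric Form and the Difference of Two Solutions}

\subsection{Euler Equations}
We treat both problems together. In the steady case we put $s=x$ and $d=2$. In the time-dependent case we put $s=t$ and $u\equiv1$. In both cases $z\in\R^{d-1}$. We keep the symbols $D$ and $\nabla$ for the operators in the flattened coordinates, so that
$$
D=u\p_s+(v-ug_s-w\cdot g_z)\p_y+w\cdot\p_z .
$$
System \eqref{euler} becomes $L(U,g)U=0$, where
$$
L(U,g)=A_0(U)(\p_s-g_s\p_y)+A_1(U)\p_y+A'(U)\cdot(\p_z-g_z\p_y)
$$
has symmetric coefficients. For a function $f$ and a vector $V=(P,\bV,\Sigma)$, the symbol of $L$ is given by
\begin{equation}\label{symbol}
\langle A(df)V,V\rangle=(Df)\,(\kappa P^2+\rho|\bV|^2+\Sigma^2)+2P\,\bV\cdot\nabla f .
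\end{equation}
Let $\cO$ be the open set of admissible states, with $u>c$ in the steady case. Then $A_0>0$ on $\cO$. The boundary conditions say that $p=\up$ and $Dy=0$ on $\Gamma=\{y=0\}$. We write $\bn=\nabla y$.

\subsection{Bounded Classes and Space-Like Slices}
Fix an exhaustion of $\cO$ by compact sets $\cO_N$. Let $\cS_N^\pm(z_*)$ be the set of solutions $(U,g)$ of the equations and boundary conditions in $\mathfrak B_{1/N}(z_*)$ such that
$$
\|(U,g)\|_{W^{4,\infty}}\le N,\qquad U\in\cO_N,\qquad \pm\p_yp\ge1/N\ \text{ on }\Gamma .
$$
These sets are compact in $C^3$. In this section and the next, $z_*=0$.

We localize by Holmgren's transformation. For $r>0$, let $\zeta_0(t)=e^{-1/(t-r)}$ if $t>r$ and $\zeta_0(t)=0$ otherwise. Put
$$
\zeta(y,z)=\zeta_0(y)+\zeta_0(|z|),\qquad \tau=s+\zeta,\qquad
\mathcal G=\{s\ge0,\ y\ge0,\ \tau\le T\},
$$
where $0<T\le\zeta_0(2r)$. Then $\mathcal G\subset\mathfrak B_{2r}(0)$. We fix $r$ small, depending on $N$, so that $A(d\tau)$ is uniformly positive definite and $\beta:=D\tau$ has a positive lower bound. The constants $c,C>0$ below depend on $N$ and $r$.

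Let $(U,g)$ and $(\tilde U,\tilde g)$ belong to the same class $\cS_N^\pm(0)$. We assume:
\begin{itemize}
\item[(H)] At $s=0$ we have $\tilde g=g$, and $\tilde U-U$ has compact support in $\{0<y<r,\ |z|<r\}$.
\end{itemize}
The operators $D$, $\nabla$, and $L$ will always be those of $(U,g)$. Following Alinhac \cite{Al}, set
$$
\varphi=\tilde g-g,\qquad V=(P,\bV,\Sigma)=\tilde U-U-\varphi\,\p_y\tilde U,\qquad a=-\p_y\tilde p|_\Gamma .
$$
The derivatives of order at most three of a solution at $s=0$ are determined by the data. By (H), those of $\varphi$ vanish on $\{s=0\}$, and those of $\tilde U-U$ vanish on $\{s=0,\ \zeta>0\}$. We may therefore extend $\varphi$, $\tilde U-U$, and $V$ by zero to $\{s<0,\ \tau\ge0\}$ without loss of regularity. On each slice $\{\tau=\text{const}\}$, parametrized by $(y,z)$, they then have compact support.

We write $\|\cdot\|$ for the $L^2$ norm on a slice, and $|\cdot|_j$ for the $H^j$ norm on its boundary. Define
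$$
\cE(\tau)=\sup_{0\le\tau'\le\tau}\big(\|V(\tau')\|+|\varphi(\tau')|_0\big).
$$
The value of $\varphi$ at the point $(y,z)$ of the slice $\tau$ is its boundary value at time $\tau-\zeta_0(y)$. Hence
\begin{equation}\label{slice}
\|\varphi(\tau)\|+\|(\tilde U-U)(\tau)\|\le C\cE(\tau).
\end{equation}

\subsection{Energy Estimate}

\begin{lemma}\label{lem:energy}
Under assumption {\rm(H)},
\begin{gather}
|LV|\le C(|V|+|\varphi|)\quad\text{in }\mathcal G,\label{int}\\
P=a\varphi,\qquad D\varphi=\bV\cdot\bn+e\quad\text{on }\Gamma,\qquad |e(\tau)|_0\le C\cE(\tau),\label{bdry}\\
c\|V(\tau)\|^2\le\int a\beta\varphi^2(\tau)\,dz+C\|V(0)\|^2+C\int_0^\tau\cE^2\,d\tau'.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
1. We have $L(U,g)-L(U,\tilde g)=(\varphi_sA_0+\varphi_z\cdot A')\p_y$. The derivatives of $\varphi$ therefore cancel in $LV$, and
$$
LV=\big(L(U,\tilde g)-L(\tilde U,\tilde g)\big)\tilde U-\varphi\,L\p_y\tilde U .
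$$
This gives \eqref{int}.

2. Since $p=\tilde p$ on $\Gamma$, we have $P=a\varphi$ there. Subtracting the two kinematic conditions gives
$$
D\varphi=(\tilde\bu-\bu)\cdot\bn-(\tilde u-u)\varphi_s-(\tilde w-w)\cdot\varphi_z .
$$
In particular, $|D\varphi|\le C|\tilde U-U|$. Let $\p'$ denote derivatives along the boundary of the slice. Together with $D$, they span the tangent space of $\Gamma$. Thus
$$
|e|\le C|\varphi|+C|\tilde U-U|\,\big(|\p'\varphi|+|\tilde U-U|\big).
$$
By \eqref{slice}, the $W^{4,\infty}$ bounds, and the trace inequality, $|\tilde U-U|_0\le C\cE^{1/2}$. Since $d\le3$ and $\cE\le C$, the Gagliardo--Nirenberg inequalities give
$$
\sup|\p'\varphi|\le C\cE^{3/5},\qquad \sup|\tilde U-U|\le C\cE^{8/11}.
$$
Hence $|e|_0\le C\cE$.

3. Multiply $LV$ by $2V$ and integrate between the slices $0$ and $\tau$. By \eqref{symbol} and \eqref{bdry}, the flux entering through $\Gamma$ is
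$$
2P\,\bV\cdot\bn=aD(\varphi^2)-2a\varphi e .
$$
Integrate by parts along $D$ and use $\varphi(0)=0$. This proves \eqref{energy}.
\end{proof}

In the class $\cS_N^+$ we have $a\le-1/N$. Then \eqref{energy} and Gronwall's inequality give $\cE\le C\|V(0)\|$. This proves the uniqueness statement of Theorem \ref{thm1}(i). Until the end of Section 4 we work in $\cS_N^-$, where $a\ge1/N$.

\subsection{Stream Coordinates}
Let $\sigma=(\sigma_1,\dots,\sigma_d)$ be the value of $(y,z)$ at which the integral curve of $D$ through a given point meets $\{s=0\}$. The field $D$ is of class $W^{3,\infty}$ and tangent to $\Gamma$. For small $r$, the functions $(\tau,\sigma)$ are therefore $W^{3,\infty}$ coordinates in which
$$
D=\beta\p_\tau,\qquad \Gamma=\{\sigma_1=0\},\qquad
\mathcal G=\{\sigma_1\ge0,\ \zeta(\sigma)\le\tau\le T\}.
$$
On $\Gamma$ we have $\nabla\sigma_1=\vartheta\bn$, where $\vartheta=\p_y\sigma_1$ is close to $1$. The symbols $\p$ and $\dv$ now refer to $\sigma$, and repeated indices are summed. Define
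\begin{gather*}
h^{ij}=\frac{\nabla\sigma_i\cdot\nabla\sigma_j}{\rho\beta},\qquad
k^i=\frac{\nabla\sigma_i\cdot\nabla\tau}{\rho\beta},\qquad
m^i=\nabla\sigma_i\cdot\bV+k^iP,\\
n=\kappa\beta P+\nabla\tau\cdot\bV+k\cdot h^{-1}\mm,\qquad
\xi=\vartheta\beta\varphi|_\Gamma,\qquad \alpha=\frac{a}{\vartheta\beta}.
\end{gather*}
The matrix $h$ is positive definite and depends only on $(U,g)$. All the coefficients are bounded in $W^{2,\infty}$.

\begin{lemma}\label{lem:reduced}
We have $|n|+|\mm|\le C|V|$, and
\begin{align}
&\p_\tau n+\dv\mm=f_0,\qquad \p_\tau\mm+h\,\p P=\mathbf f &&\text{for }\sigma_1>0,\label{red1}\\
&P=\alpha\xi,\qquad \p_\tau\xi=m^1+e_0&&\text{for }\sigma_1=0,\label{red2}
\end{align}
where $\|f_0\|+\|\mathbf f\|+|e_0|_0\le C\cE$.
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to $O(|V|+|\varphi|)$. By \eqref{int},
\begin{align*}
\kappa\beta\,\p_\tau P+\nabla\tau\cdot\p_\tau\bV+\nabla\sigma_i\cdot\p_i\bV&\simeq0,\\
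\rho\beta\,\p_\tau\bV+\nabla\tau\,\p_\tau P+\nabla\sigma_j\,\p_jP&\simeq0 .
\end{align*}
The product of the second line with $\nabla\sigma_i/(\rho\beta)$ is the equation for $\mm$. The first line reads
$$
\p_\tau(\kappa\beta P+\nabla\tau\cdot\bV)+\dv\mm-k\cdot\p P\simeq0 .
$$
Substituting $\p P\simeq-h^{-1}\p_\tau\mm$ gives the equation for $n$. On $\Gamma$ we have $m^1=\vartheta\,\bV\cdot\bn+k^1a\varphi$, so \eqref{red2} follows from \eqref{bdry}.
\end{proof}

The coefficients $h$ and $\alpha$ have oscillation $O(r)$ near $\mathcal G$. By reflection across $\{\tau=\zeta(\sigma)\}$ and a cutoff, we extend them to $[0,T]\times\R^d_+$ and its boundary. The extensions are bounded in $W^{2,\infty}$ and satisfy $h\ge cI$ and $\alpha\ge c$. The unknowns vanish outside $\mathcal G$, so \eqref{red1}--\eqref{red2} hold in the whole half-space. From now on, norms are taken in the variables $\sigma$. They are equivalent to the earlier ones.

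\section{Growth of Short Waves on the Free Boundary}

\subsection{Harmonic Extension}
Let $\mu\ge1$. For $\theta\in H^{1/2}(\R^{d-1})$, let $\cP\theta\in H^1(\R^d_+)$ solve
$$
-\dv(h\,\p\cP\theta)+\mu^2\cP\theta=0,\qquad \cP\theta|_{\sigma_1=0}=\theta .
$$
The Dirichlet-to-Neumann map $\cN:H^{1/2}\to H^{-1/2}$ is defined by
\begin{equation}\label{DN}
\langle\cN\theta,\psi|_{\sigma_1=0}\rangle=\int\big(h\,\p\cP\theta\cdot\p\psi+\mu^2\psi\,\cP\theta\big)\,d\sigma,
\qquad\psi\in H^1 .
\end{equation}
Both operators depend on $\tau$. A dot denotes $\p_\tau$.

\begin{lemma}\label{lem:ell}
The map $\cN$ is symmetric, and $\langle\cN\theta,\theta\rangle$ is equivalent to $|\theta|_{1/2}^2$. With constants depending on $\mu$,
\begin{gather}
\|\cP\theta\|_{H^1}+\|\dot\cP\theta\|_{H^1}+|\dot\cN\theta|_{-1/2}\le C|\theta|_{1/2},\label{ell1}\\
\|\cP\theta\|+\|\dot\cP\theta\|\le C|\theta|_{-1/2}.\label{ell2}
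\end{gather}
Moreover, $\|\cP\theta\|\le C\mu^{-1/2}|\theta|_0$ with $C$ independent of $\mu$.
\end{lemma}

\begin{proof}
The statements up to \eqref{ell1} follow from the variational formulation and its derivative in $\tau$. For $f\in L^2$, let $G\in H^1_0$ solve $-\dv(h\p G)+\mu^2G=f$. The energy estimate and $H^2$ regularity give
$$
\mu^2\|G\|+\mu\|\p G\|+\|\p^2G\|\le C\|f\|
$$
uniformly in $\mu$. Hence $|\p G|_{1/2}\le C\|f\|$ and $|\p G|_0\le C\mu^{-1/2}\|f\|$. The remaining bounds follow by duality from
\begin{align*}
\int f\,\cP\theta&=\int_{\sigma_1=0}\theta\,(h\p G)^1,\\
\int f\,\dot\cP\theta&=-\int\dot h\,\p\cP\theta\cdot\p G
=\int\cP\theta\,\dv(\dot h\p G)+\int_{\sigma_1=0}\theta\,(\dot h\p G)^1 .\qedhere
\end{align*}
\end{proof}

\subsection{An Evolution Equation on the Boundary}
Define $R(\tau)$ and $Q(\tau)$ on $\R^{d-1}$ by
$$
\langle R,\theta\rangle=\int n\,\cP\theta\,d\sigma,\qquad
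\langle Q,\theta\rangle=-\int\mm\cdot\p\cP\theta\,d\sigma .
$$
By Lemma \ref{lem:ell},
\begin{equation}\label{RQ}
|R|_{1/2}+|Q|_{-1/2}\le C\|V\| .
\end{equation}
Set $B=\alpha(\xi-R)$ and $Z=(B,Q)$. On $L^2\times H^{-1/2}$ we use the $\tau$-dependent Hilbert norm and the operator
$$
|Z|_\tau^2=\int\alpha^{-1}B^2+\langle Q,\cN^{-1}Q\rangle,\qquad
\cA Z=(\alpha Q,\ \cN B).
$$
The norm is uniformly equivalent to the usual one, and the $\tau$-derivative of its quadratic form is bounded. This is where $\alpha>0$ is used. For $Z_i=(B_i,Q_i)$ we have
\begin{equation}\label{form}
(\cA Z_1,Z_2)_\tau=\langle Q_1,B_2\rangle+\langle Q_2,B_1\rangle .
\end{equation}
This form is symmetric and \emph{independent of $\tau$}.

\begin{lemma}\label{lem:Z}
One can fix $\mu$, depending only on $N$ and $r$, so that
\begin{gather}
\dot Z=\cA Z+E,\qquad |E|_\tau\le C\cE(\tau),\label{Zeq}\\
\cE(\tau)\le C\Big(\|V(0)\|+\sup_{\tau'\le\tau}|Z(\tau')|_{\tau'}\Big).\label{EZ}
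\end{gather}
\end{lemma}

\begin{proof}
1. We have $|\xi|_0\le C|B|_0+C\mu^{-1/2}\|V\|$, with $C$ independent of $\mu$. Insert this in \eqref{energy}, and fix $\mu$ so large that the last term is absorbed. Gronwall's inequality gives \eqref{EZ}.

2. Integration by parts gives
$$
\langle Q,\theta\rangle=\int_{\sigma_1=0}m^1\theta+\int\cP\theta\,\dv\mm .
$$
The functions $n$ and $\mm$ are of class $W^{2,\infty}$ with compact support. So $B$ and $Q$ are Lipschitz in $\tau$ with values in $L^2$, and $B\in H^{1/2}$. In particular, $\cA Z\in L^2\times H^{-1/2}$. By \eqref{red1},
$$
\langle\dot R,\theta\rangle=\int_{\sigma_1=0}m^1\theta-\langle Q,\theta\rangle
+\int\big(f_0\,\cP\theta+n\,\dot\cP\theta\big).
$$
The last integral is $O(\cE|\theta|_0)$ by \eqref{ell2}. The trace $m^1$ cancels against the one in \eqref{red2}. Therefore $|\dot B-\alpha Q|_0\le C\cE$.

3. By \eqref{red1} and \eqref{DN},
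$$
\langle\dot Q,\theta\rangle=\langle\cN(\alpha\xi),\theta\rangle
-\int\big(\mu^2P\,\cP\theta+\mathbf f\cdot\p\cP\theta+\mm\cdot\p\dot\cP\theta\big).
$$
The integral is $O(\cE|\theta|_{1/2})$ by \eqref{ell1}. Also $\alpha\xi=B+\alpha R$, and $|\cN(\alpha R)|_{-1/2}\le C\cE$ by \eqref{RQ}. Therefore $|\dot Q-\cN B|_{-1/2}\le C\cE$.
\end{proof}

\subsection{The Growth Estimate}

\begin{proposition}\label{prop}
Let $(U,g)$ and $(\tilde U,\tilde g)$ belong to $\cS_N^-(0)$ and satisfy {\rm(H)}. Suppose that, for some $\theta\in H^{1/2}$, $c_*>0$, and $\lambda\ge1$,
\begin{equation}\label{hyp}
|\langle Q(0),\theta\rangle|\ge c_*\|V(0)\|\,|\theta|_{1/2}>0,\qquad
|\theta|_{1/2}^2\ge c_*\lambda\,|\theta|_0^2 .
\end{equation}
Then $\|V(0)\|\le Ce^{-c\sqrt\lambda}$ if $\lambda\ge\lambda_0$. The constants $c$, $C$, and $\lambda_0$ depend only on $N$, $r$, and $c_*$.
\end{proposition}

\begin{proof}
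1. Put $I=|Z|_\tau^2$ and $F=(\cA Z,Z)_\tau/I$. Since $\xi(0)=0$, we have $B(0)=-\alpha R(0)$. Then \eqref{RQ}, \eqref{form}, and \eqref{hyp} give
\begin{equation}\label{init}
c\|V(0)\|^2\le I(0)\le C\|V(0)\|^2,\qquad |F(0)|\le C .
\end{equation}
Let $[0,T_1]\subset[0,T]$ be the largest interval on which $\sup_{\tau'\le\tau}I(\tau')\le4I(\tau)$. On this interval, Lemma \ref{lem:Z} and \eqref{init} give $|E|_\tau^2\le CI$.

Let $W=\cA Z-FZ$, which is orthogonal to $Z$. We have $\dot I=2(Z,\dot Z)_\tau+J$ with $|J|\le CI$. By \eqref{form}, the derivative of $(\cA Z,Z)_\tau$ is $2(\cA Z,\dot Z)_\tau$. Hence
$$
I\dot F=2(W,\dot Z)_\tau-FJ=2|W|_\tau^2+2(W,E)_\tau-FJ .
$$
It follows that
\begin{equation}\label{freq}
\dot F\ge\frac{|\cA Z|_\tau^2}{I}-F^2-C(1+|F|)\ge-C(1+|F|),\qquad
\Big|\frac{\dot I}{I}-2F\Big|\le C .
\end{equation}
In particular, $F\ge-C$ and $\dot I\ge-CI$ on $[0,T_1]$. We now decrease $T$, independently of $\lambda$, so that $e^{CT}<4$. By continuity, $T_1=T$.

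2. Let $\Lambda=\varepsilon_1\sqrt\lambda$ and $\tau_*=\varepsilon_2/\Lambda$. The constants $\varepsilon_1,\varepsilon_2\in(0,1)$ are chosen below, and $\lambda$ is large. We claim that $F\ge\Lambda$ at some point of $[0,\tau_*]$.

Suppose not. Then $|F|\le\Lambda$ on $[0,\tau_*]$. By \eqref{freq}, $I$ is comparable to $I(0)$ there, and
\begin{equation}\label{L2}
\int_0^{\tau_*}\frac{|\cA Z|_\tau^2}{I}\,d\tau
\le F(\tau_*)-F(0)+\big(\Lambda^2+C(1+\Lambda)\big)\tau_*\le4\Lambda .
\end{equation}
By \eqref{Zeq}, \eqref{init}, and the Cauchy--Schwarz inequality,
$$
|Q(\tau)-Q(0)|_{-1/2}\le C\sqrt{\varepsilon_2}\,\|V(0)\|\qquad\text{for }\tau\le\tau_* .
$$
Fix $\varepsilon_2$ so that $C\sqrt{\varepsilon_2}\le c_*/2$. Then \eqref{hyp} gives
$$
|Q(\tau)|_0\,|\theta|_0\ge|\langle Q(\tau),\theta\rangle|\ge\tfrac12c_*\|V(0)\|\,|\theta|_{1/2}
\ge c\sqrt\lambda\,\|V(0)\|\,|\theta|_0 .
$$
Thus $|\cA Z|_\tau^2\ge c|Q|_0^2\ge c\lambda I$ on $[0,\tau_*]$. Now \eqref{L2} yields $c\varepsilon_2\le4\varepsilon_1^2$. This is false if $\varepsilon_1$ is small, which proves the claim.

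3. For large $\lambda$ we have $\tau_*\le T/2$. By the claim and \eqref{freq}, $F\ge c\Lambda$ on $[T/2,T]$, while $F\ge-C$ on $[0,T]$. Therefore
$$
I(T)\ge c\,e^{c\sqrt\lambda}\,\|V(0)\|^2 .
$$
On the other hand, $I(T)\le C\cE(T)^2\le C$, because both solutions belong to $\cS_N^-(0)$.
\end{proof}

\section{Nonexistence of Classical Solutions}

\subsection{Destabilizing Perturbations}

\begin{lemma}\label{lem:pert}
Suppose that the smooth data $(U_0,g_0)$ have a solution in $\cS_N^-(z_*)$. Let $K$ be a closed half-disc centered at $(0,z_*)$. There are smooth vector fields $\bb_\lambda$ with the following properties:
\begin{itemize}
\item[(a)] $\bb_\lambda$ is supported in $K$ and vanishes near $\{y=0\}$;
\item[(b)] $\bb_\lambda\to0$ in $C^\infty$ as $\lambda\to\infty$;
\item[(c)] for large $\lambda$, the data $(p_0,\bu_0+\bb_\lambda,S_0)$, $g_0$ have no solution in $\cS_N^-(z_*)$.
\end{itemize}
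\end{lemma}

\begin{proof}
1. Take $z_*=0$, and let $(U,g)$ be the given solution. Choose a smooth cutoff $\chi(y,z)$, equal to $1$ near the origin and supported in $K\cap\{y<r,\ |z|<r\}$. Let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=0$ near $0$, and $\eta=1$ on $[\varepsilon,\infty)$. Set
$$
\psi=\chi\,e^{-\lambda y}\cos(\lambda z_1),\qquad\delta=e^{-\lambda^{1/4}},\qquad
\bb_\lambda=\delta\,\eta(\lambda y)\,\frac{\p_j\psi\,\nabla\sigma_j}{\rho u}\Big|_{s=0}.
$$
At $s=0$ we have $\sigma=(y,z)$, and $\p_s\sigma$ is given by $D\sigma=0$. The vectors $\nabla\sigma_j|_{s=0}$ are therefore $C^\infty$ functions determined by the data. This gives (a) and (b).

2. Suppose that the perturbed data have a solution $(\tilde U,\tilde g)\in\cS_N^-(0)$. Then (H) holds and $V(0)=(0,\bb_\lambda,0)$. Since $\beta=u$ on the support of $\chi$, we get
$$
\mm(0)=\delta\,\eta(\lambda y)\,h\,\p\psi,\qquad\|V(0)\|\le C\delta\sqrt\lambda .
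$$
Let $\theta=\psi|_{y=0}$. For large $\lambda$, $|\theta|_0$ is comparable to $1$ and $|\theta|_{1/2}$ to $\sqrt\lambda$. By \eqref{DN},
$$
-\delta^{-1}\langle Q(0),\theta\rangle=\langle\cN\theta,\theta\rangle-\mu^2\int\psi\,\cP\theta
-\int\big(1-\eta(\lambda y)\big)\,h\,\p\psi\cdot\p\cP\theta .
$$
The right-hand side is at least $c\lambda-C-C\sqrt\varepsilon\,\lambda$. Fix $\varepsilon$ so that this exceeds $c\lambda/2$ for large $\lambda$. Then \eqref{hyp} holds with $c_*$ independent of $\lambda$. By \eqref{RQ}, we also have $\|V(0)\|\ge c\delta\sqrt\lambda$.

Proposition \ref{prop} now gives $\sqrt\lambda\,e^{-\lambda^{1/4}}\le Ce^{-c\sqrt\lambda}$, which is false for large $\lambda$.
\end{proof}

\subsection{Proof of Part (ii) of Theorems \ref{thm1} and \ref{thm3}}
The set $\cY$ is open in a Fr\'echet space. Let $\cY_N$ consist of those $\bb\in\cY$ whose data have a solution in $\cS_N^-(z_0)$. It is closed in $\cY$, because $\cS_N^-(z_0)$ is compact in $C^3$. By Lemma \ref{lem:pert}, it has empty interior.

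Every $\bb\in\cY$ leaves $\p_yp_0(0,z_0)<0$ unchanged. So if its data have a classical solution near $z_0$, then $\bb\in\cY_N$ for some $N$. Baire's theorem completes the proof.

\subsection{Proof of Theorem \ref{thm2}}

\begin{lemma}\label{lem:dense}
The set of $U_0\in\cX$ for which $\p_yp_0<0$ at some point of $\{y=0\}$ is open and dense in $\cX$. The state $\uU$ is a limit of such data that equal $\uU$ outside a compact set.
\end{lemma}

\begin{proof}
1. Openness is clear. Let $M=-A_0^{-1}A(dy)$ on $\{x=y=0\}$, where $g_z=0$ and $g_x=v/u$. By induction on $j\ge1$, the condition $\p_x^jp=0$ takes the form
\begin{equation}\label{comp}
(M^j\p_y^jU_0)_p+G_j=0 .
\end{equation}
The subscript denotes the pressure component. The term $G_j$ is a smooth function of finitely many derivatives $\p_z^i\p_y^lU_0(0,z)$ with $l<j$.

At the state $\uU$, for any vector $X$,
$$
(MX)_p=-\frac{\rho uc^2}{u^2-c^2}\,X_v,\qquad (MX)_v=-\frac{X_p}{\rho u}.
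$$
So $M$ has the simple eigenvalues $\pm c/\sqrt{u^2-c^2}$ there. If $\varepsilon_0$ is small, then on the range of $U_0$ the matrix $M$ has a smooth eigenvector $X$ with $X_p=1$ and nonzero eigenvalue. Also $(Me_v)_p\ne0$, where $e_v$ is the unit vector of the component $v$. Put $X_1=e_v$, and $X_j=X$ for $j\ge2$. Then \eqref{comp} can be solved for the component of $\p_y^jU_0$ along $X_j$.

2. Let $U_0\in\cX$, and let $\ell\ge1$ be an integer. Add $-\varepsilon y\chi(y,z-z_0)$ to $p_0$, where $\chi$ is a fixed cutoff equal to $1$ near the origin. Then add, for $j=1,2,\dots$ in turn, the terms
$$
c_j(z)\,y^j\chi_1(y/\delta_j)\,X_j(z)
$$
that restore \eqref{comp}. Here $\chi_1$ is a cutoff equal to $1$ near $0$. The $c_j$ do not depend on the numbers $\delta_i$, and they are supported in a fixed interval about $z_0$. Each of them tends to zero in $C^\infty$ as $\varepsilon\to0$, uniformly in $z_0$.

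Take $\delta_j=1$ for $j\le\ell$. As in Borel's lemma, choose the remaining $\delta_j$ so that the rest of the series converges in $C^\infty$ and has $C^\ell$ norm at most $\varepsilon$. The new data are compatible and tend to $U_0$ in $C^\ell$ as $\varepsilon\to0$.

The corrections do not change $\p_yp$ on $\{y=0\}$. Hence $\p_yp(0,z_0)=\p_yp_0(0,z_0)-\varepsilon$, which is negative if $|z_0|$ is large.
\end{proof}

For rational $z_*$ and $N\ge1$, let $\cX_N(z_*)$ be the set of data in $\cX$ that have a solution in $\cS_N^-(z_*)$. It is closed. It has empty interior by Lemma \ref{lem:pert}, since the fields $\bb_\lambda$ do not affect compatibility.

Suppose that $U_0$ has a classical solution near a point $z_0$ where $\p_yp_0<0$. Then $U_0\in\cX_N(z_*)$ for some rational $z_*$ close to $z_0$ and some $N$. The data described in the theorem are therefore obtained by removing countably many nowhere dense sets from the open dense set of Lemma \ref{lem:dense}. The last assertion follows from Lemma \ref{lem:dense} and Theorem \ref{thm1}(ii).

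\section{Existence under the Rayleigh--Taylor Sign Condition}

It remains to construct the solution in part (i) of Theorems \ref{thm1} and \ref{thm3}. Assume that $\p_yp_0(0,z_0)>0$.

\subsection{Approximate Solution}
By Borel's lemma, there is a smooth pair $(U,g)$ near $(0,0,z_0)$ whose Taylor series in $s$ is the one determined by the data. By compatibility, it satisfies the boundary conditions up to functions of $(s,z)$ that vanish to infinite order at $s=0$. We subtract these from $p$ and $v$, so that the boundary conditions hold exactly.

Let $\chi_1(y)$ be a cutoff equal to $1$ near $0$. We take as unknown
$$
W=(p-\up,\ u,\ \hat v,\ w,\ S,\ g),\qquad \hat v=v-\chi_1(y)(ug_s+w\cdot g_z),
$$
omitting $u$ in the time-dependent case. The boundary conditions now say that $p-\up$ and $\hat v$ vanish on $\Gamma$. These conditions are linear, and the condition $\p_yp>0$ is convex. By a partition of unity, we can therefore extend the local pair from a small neighborhood of $(0,0,z_0)$ to a smooth $W^a$ on
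$$
\Omega=[0,1]\times[0,\infty)\times\mathbb T^{d-1}
$$
with the following properties. The state $U^a$ lies in a compact subset of $\cO$ and is constant for large $y$. The boundary conditions hold, and $\p_yp^a>0$ on $\Gamma$.

Put $\Phi(W)=L(U,g)U$. Near $(0,0,z_0)$, the function $\Phi(W^a)$ vanishes to infinite order at $s=0$.

Let $\mathcal F$ be the space of $H^\infty(\Omega)$ vector functions that vanish to infinite order at $s=0$. Let $\mathcal W$ be the corresponding space of increments of $W$, with $g$ a function of $(s,z)$ and with the two homogeneous boundary conditions. Seeley's extension operators show that both are tame Fr\'echet spaces. The map $W\mapsto\Phi(W)-\Phi(W^a)$ is a smooth tame map from a neighborhood of $W^a$ in $W^a+\mathcal W$ to $\mathcal F$.

\subsection{The Linearized Problem}
For a variation $(U',\varphi)$ of $(U,g)$, set $V=U'-\varphi\,\p_yU$. The equation $\Phi'(W)W'=f$, with $W'\in\mathcal W$, is equivalent to
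\begin{equation}\label{lin}
\begin{cases}
LV+\mathcal CV+\varphi\,\p_y\Phi(W)=f&\text{in }\Omega,\\
P=-\mathfrak a\varphi,\qquad D\varphi=\bV\cdot\bn+(\p_y\bu\cdot\bn)\varphi&\text{on }\Gamma,
\end{cases}
\end{equation}
with $(V,\varphi)$ vanishing to infinite order at $s=0$. Here $\mathfrak a=\p_yp|_\Gamma>0$, and $\mathcal CV=(\p_UL\cdot V)U$ is of order zero in $V$. In this section, $\|\cdot\|_\ell$ and $|\cdot|_\ell$ denote the $H^\ell$ norms on $\Omega$ and $\Gamma$.

\begin{lemma}\label{lem:lin}
There is an integer $k$ with the following property. If $W-W^a\in\mathcal W$ is small in $H^{4+k}$ and $f\in\mathcal F$, then \eqref{lin} has a unique $H^\infty$ solution. For every $\ell\ge4$,
\begin{equation}\label{tame}
\|V\|_\ell+|\varphi|_\ell\le C_\ell\big(\|f\|_\ell+\|W-W^a\|_{\ell+k}\,\|f\|_4\big).
\end{equation}
\end{lemma}

\begin{proof}
1. We use the noncharacteristic regularization of Schochet \cite{Sc}. In the interior operator, replace $D$ by $D_\delta=D-\delta\p_y$, with $\delta>0$ small. By \eqref{symbol}, the boundary is now noncharacteristic with one incoming mode, and prescribing $P$ is a strictly dissipative boundary condition.

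For given $\varphi$, the interior problem with $P=-\mathfrak a\varphi$ therefore has a smooth solution. In Sobolev norms with a large exponential weight in $s$, its trace is bounded by those of $\varphi$ and $f$, uniformly in the weight \cite[Chapters 3 and 9]{BS}. Solving the transport equation for $\varphi$ gains the inverse of the weight parameter. The resulting map is thus a contraction. Hence the regularized problem has an $H^\infty$ solution that vanishes in the past. We estimate it uniformly in $\delta$.

Let $\|\cdot\|_{\ell,t}$ and $|\cdot|_{\ell,t}$ be the norms over $\{s\le t\}$. Put
\begin{gather*}
X_\ell(t)=\|V\|_{\ell,t}+|\varphi|_{\ell,t},\\
Y_\ell=\|f\|_\ell+\big(1+\|W-W^a\|_{\ell+k}\big)\|(V,\varphi,f)\|_{W^{1,\infty}} .
\end{gather*}
For a fixed large $k$, Moser's inequalities bound the $L^2$ norm of each commutator and each lower-order term below by $C_\ell(X_\ell(t)+Y_\ell)$.

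2. Change the unknown linearly to $V^\sharp$, with $V_1^\sharp=P/\mathfrak a$ and $V^\sharp_2=\bV\cdot\bn$. Symmetrize the system and divide it by $\mathfrak a$. The flux entering through $\Gamma$ is then $2V_1^\sharp V_2^\sharp$ minus a nonnegative term. The boundary conditions become
$$
V_1^\sharp=-\varphi,\qquad V_2^\sharp=D\varphi-(\p_y\bu\cdot\bn)\varphi .
$$
Choose $y_0>0$ so that $|Dy|$ is small for $y\le y_0$. Let $\chi_2(y)$ vanish near $0$ and equal $1$ for $y\ge y_0$. Let $\mathcal Z$ be a product of at most $\ell$ of the fields $\p_s$, $\p_z$, $\chi_2\p_y$.

If $\mathcal Z$ contains $\chi_2\p_y$, then $\mathcal ZV^\sharp$ vanishes on $\Gamma$. Otherwise $\mathcal ZV_1^\sharp=-\mathcal Z\varphi$, and $\mathcal ZV_2^\sharp=D\mathcal Z\varphi$ up to terms of order at most $\ell$ in $\varphi$. The flux then has the leading term $-D\big((\mathcal Z\varphi)^2\big)$, which has the favorable sign. The energy identity, integrated once more in $s$, gives
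\begin{equation}\label{tan}
\sum_{\mathcal Z}\|\mathcal ZV^\sharp\|_{0,t}^2+|\varphi|_{\ell,t}^2\le C_\ell\int_0^t(X_\ell+Y_\ell)^2\,dt' .
\end{equation}

3. Let $\omega_{ij}=\nabla_iV_j-\nabla_jV_i$, where the $V_j$ are the components of $\bV$. Divide the momentum equations by $\rho$ and take the curl. This shows that $D_\delta\omega$ is linear in $(V,\varphi,f)$ and their first derivatives. Likewise, $D_\delta\Sigma$ is linear in $(V,\varphi,f)$. Since $D_\delta$ points outward on $\Gamma$, no boundary values are needed, and
\begin{equation}\label{vort}
\|\omega\|_{\ell-1,t}^2+\|\Sigma\|_{\ell,t}^2\le C_\ell\int_0^t(X_\ell+Y_\ell)^2\,dt' .
\end{equation}
The equations and the definition of $\omega$ express the quantities
\begin{gather*}
\kappa(D_\delta y)\,\p_yP+\bn\cdot\p_y\bV,\qquad
|\bn|^2\p_yP+\rho(D_\delta y)\,\bn\cdot\p_y\bV,\\
\nu_i\p_yV_j-\nu_j\p_yV_i
\end{gather*}
linearly in terms of $\p_sV$, $\p_zV$, $\omega$, $V$, $\varphi$, and $f$. For $y\le y_0$, the coefficient $D_\delta y$ is small, so these relations can be solved for $\p_yP$ and $\p_y\bV$.

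By induction on the number of $y$-derivatives, $X_\ell(t)^2$ is bounded by a constant times the sum of $(X_{\ell-1}(t)+Y_\ell)^2$ and the left-hand sides of \eqref{tan} and \eqref{vort}. Moreover, $X_{\ell-1}(t)^2\le C\int_0^tX_\ell^2$, because the solution vanishes in the past. Gronwall's inequality yields $X_\ell(1)\le C_\ell Y_\ell$.

4. For $\ell=4$, the coefficients are bounded with enough derivatives to estimate all commutators by $C(X_4(t)+\|f\|_4)$ directly. The same argument then gives $X_4(1)\le C\|f\|_4$. By Sobolev's inequality, $\|(V,\varphi,f)\|_{W^{1,\infty}}\le C\|f\|_4$, and \eqref{tame} follows. Letting $\delta\to0$ gives a solution of \eqref{lin}. The estimate also holds for $\delta=0$, which gives uniqueness.
\end{proof}

\subsection{Completion of the Proof}
We use the Nash--Moser theorem in the following form \cite[Theorems I.5.3.1, II.3.1.1, and III.1.1.1]{Ha}. A smooth tame map between tame Fr\'echet spaces is locally invertible if its derivative is invertible at each point of an open set and the family of inverses is continuous and tame.

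Lemma \ref{lem:lin} gives invertibility and tameness. Continuity follows by applying \eqref{tame} to the difference of two linear solutions. Hence $\Phi(W)=\Phi(W^a)+f$ has a solution $W\in W^a+\mathcal W$ for all $f$ in a neighborhood of zero in $\mathcal F$.

Let $\chi(y,z)$ equal $1$ near $(0,z_0)$, and let it be supported where $\Phi(W^a)$ vanishes to infinite order at $s=0$. Take
$$
f=-\chi(y,z)\,\chi_1(s/\varepsilon)\,\Phi(W^a).
$$
Then $f\to0$ in $\mathcal F$ as $\varepsilon\to0$. For small $\varepsilon$, the corresponding $W$ satisfies the boundary conditions, takes the given data near $(0,z_0)$, and solves $\Phi(W)=0$ in a box about $(0,0,z_0)$. Uniqueness was proved after Lemma \ref{lem:energy}. This completes the proofs of Theorems \ref{thm1} and \ref{thm3}.

\end{document}
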